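\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\dbm}{\overline{\partial}_{M}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A Linear Proof of Regularity for the\\[3pt] CR Vector Bundle Problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\begin{center}
\begin{minipage}{4.7in}
\noindent{\bf Abstract:} We reprove the theorem of Gong and Webster on
the local integrability, with sharp H\"older regularity, of CR vector
bundles over strictly pseudoconvex hypersurfaces in $\bC^n$, $n\geq4$.
A weight in one complex variable makes Henkin's homotopy operator small
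in a weighted sup norm on a fixed domain. The CR frame is then the sum
of a geometric series, and no rapid iteration is needed.
\end{minipage}
\end{center}

\tableofcontents

\noindent\textbf{Introduction}.
Consider a complex vector bundle with a connection $D$ over a strictly
pseudoconvex real hypersurface $M\subset\bC^n$. In a local frame $e$ we
have $De=\omega\otimes e$. We take all forms on $M$ modulo the
differential ideal generated by $dz_1,\dots,dz_n$. Then $\omega$ becomes
a square matrix of $(0,1)$-forms, and $d$ becomes the tangential
Cauchy-Riemann operator $\dbm$. A new frame $Ae$ is CR precisely when
\begin{equation}\label{eq}
  \dbm A+A\omega=0,\qquad \det A\neq0 .
\end{equation}
The CR vector bundle problem asks for a local solution $A$, as regular
as possible, under the necessary condition
\begin{equation}\label{int}
  \dbm\omega=\omega\wedge\omega .
\end{equation}

The corresponding theorem on complex manifolds is due to Koszul and
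Malgrange \cite{KM}. For hypersurfaces with $n\geq4$, Webster \cite{W2}
solved the problem by the Nash-Moser method, and Ma and Michel
\cite{MM2} reduced the loss of derivatives. Gong and Webster \cite{GW1}
obtained the sharp gain of half a derivative by a KAM iteration. Our
purpose is to give a simpler proof of their result, in the following
form. When $k=0$ the equations are read in the sense of distributions.

\begin{theorem}\label{main}
Let $M\subset\bC^n$, $n\geq4$, be strictly pseudoconvex and of class
$C^l$, $3\leq l\leq\infty$. Let $\omega$ be of class $C^k$,
$0\leq k\leq l-3$, and satisfy \eqref{int}. Then near each point of $M$
there is a solution $A$ of \eqref{eq} which is of class $C^{k,\alpha}$
for all $0\leq\alpha\leq1/2$. If $M$ and $\omega$ are $C^\infty$, so is
$A$.
\end{theorem}

This contains Theorem 0.1 of \cite{GW1}, where $1\leq k\leq l-4$. The
sequel \cite{GW2}, again by a KAM iteration, lowers the smoothness of $M$
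to $C^{k+5/2}$; we do not treat that refinement. The second theorem of
\cite{GW1}, on the Folland-Stein H\"older spaces, follows from the same
construction.

\begin{theorem}\label{heis}
Let $M\subset\bC^n$, $n\geq4$, be the Heisenberg group. If $\omega$
satisfies \eqref{int} and is of class $C^{k,\alpha}_{FS}$,
$0\leq k<\infty$, $0<\alpha<1$, then \eqref{eq} has local solutions of
class $C^{k+1,\alpha}_{FS}$.
\end{theorem}

The possibility of a linear argument is raised in \cite{GW1}, but the
estimates there hold only on shrinking domains and do not allow one. We
therefore change the homotopy operator. On
$M_\rho=M\cap\{|z_n|<\rho\}$ we write down an operator $P$ for which
\[
  \varphi=\dbm P\varphi+P\dbm\varphi,\qquad
  \|P\|\leq C\sqrt\rho .
\]
Here $\varphi$ is a $(0,1)$-form, and the operator norm refers to a
weighted sup norm on all of $M_\rho$. For small $\rho$ the linear equation
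\begin{equation}\label{lin}
  A=I-P(A\omega)
\end{equation}
is solved by a geometric series. The error $E=\dbm A+A\omega$ satisfies
$E=P(E\wedge\omega)$, and so it vanishes. The regularity of $A$ is read
off from \eqref{lin} afterwards. Thus we need no sequence of frames and
domains, no preliminary normalization of $\omega$, and no control of the
constants in the estimates for derivatives.

Section 1 fixes coordinates and proves an area estimate. Section 2
constructs $P$, and section 3 solves \eqref{eq}. Sections 4 and 5 give
the regularity asserted in the two theorems. The only result about
$\dbm$ that we quote for Theorem \ref{main} is Henkin's identity
\eqref{henkin} for compactly supported forms. All kernel estimates for
that theorem are proved here, including the $C^{k,1/2}$ estimate which
is assumed in \cite{GW1} and established in \cite{GW2}.

Several of the ideas have a history. Our weight is of the kind introduced
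by Berndtsson and Andersson \cite{BA}, and the inequality \eqref{disc} is
of Forelli-Rudin type \cite{FR}. Estimates for the scalar
$\db_b$-equation without shrinking the domain were given by Henkin
\cite{He}, Shaw \cite{Sh}, and Ma and Michel \cite{MM1}. Closest to
section 2 is the work of Chang and Lee \cite{CL}, who solve that
equation with $L^p$ bounds, $1\leq p\leq\infty$, on pieces of a
hypersurface cut out by cylinders. Solving an integral equation first,
and then showing that the error satisfies a homogeneous equation, is a
familiar device of deformation theory \cite{Ku}. Section 4 combines a
variant of the differentiation procedure of \cite{W1} with the usual
proof of a $1/2$-estimate. Our method says nothing about $\dim M=5$, where
there is no local homotopy formula of this kind \cite{NR}.

\section{Initial normalization}

Write $z=(z',z_n)$, $z_n=x_n+iy_n$, and
$x=(\RE z,\IM z')\in\bR^{2n-1}$. In suitable holomorphic coordinates
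centered at the given point, $M$ is a graph $y_n=|z'|^2+O(|x|^3)$.
Taking $z_n+i\epsilon z_n^2$ as last coordinate, with a small fixed
$\epsilon>0$, adds $\epsilon x_n^2$ to the right side. Over a small
closed ball in $\bR^{2n-1}$ we then have
\begin{equation}\label{M}
  M:\ r=h(x)-y_n=0,\qquad h(0)=0,\quad dh(0)=0,\quad
  h-\tfrac12|z'|^2\ \text{convex},
\end{equation}
and $h-|z'|^2$ is small in $C^2$. On the Heisenberg group we keep
$h=|z'|^2$, which already has these properties. We use $x$ as coordinates
on $M$, and write $(0,q)$-forms in terms of
$d\bar z_1,\dots,d\bar z_{n-1}$.

For $\zeta,z\in M$, with coordinates $\xi,x$, put
\[
  \Phi=r_\zeta\cdot(\zeta-z),\qquad \Psi=r_z\cdot(\zeta-z),\qquad
  \tau=|\Psi|^{1/2},
\]
where $r_z=(r_{z'},r_{z_n})$ is the vector of the
$\partial r/\partial z_j$ at $z$. By convexity, $\RE\Phi$ and $-\RE\Psi$
are at least $\frac14|\zeta'-z'|^2$. Since $|r_{z_n}|\geq\frac12$, we
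have $|\zeta_n-z_n|\leq2|\Psi|+C|\zeta'-z'|$, and likewise with $\Phi$.
Also $\Phi-\Psi=O(|\zeta-z|^2)$. Hence
\begin{equation}\label{tau}
  \RE\Phi\geq0\geq\RE\Psi,\qquad |\zeta-z|\leq C\tau,\qquad
  C^{-1}\tau^2\leq|\Phi|\leq C\tau^2 .
\end{equation}
We shall integrate in $\zeta$, with respect to surface area, over $M$
and over the slices $M^w=M\cap\{\zeta_n=w\}$.

\begin{lemma}\label{area}
Uniformly in $z\in M$, $w\in\bC$ and $t>0$,
\begin{gather}
  \int_{M\cap\{\tau\leq t\}}\tau^{1-2n}\leq Ct,\qquad
  \int_{M\cap\{\tau\geq t\}}\tau^{-1-2n}\leq C/t,\label{vol}\\
  |r_{z'}|\int_{M^w\cap\{\tau\leq t\}}\tau^{3-2n}\leq Ct.\label{slice}
\end{gather}
\end{lemma}

\begin{proof}
Let $(\Sigma,m,a)$ be either $(M,n,r_z)$ or $(M^w,n-1,r_{z'})$. We may
suppose $a\neq0$. By \eqref{M}, $\Sigma$ lies on the boundary of a closed
convex set $F\subset\bC^m$, and on this $\bC^m$ the function $\Psi$ is
affine with linear part $a$. By \eqref{tau}, after a unitary change of
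coordinates, $\Sigma\cap\{\tau\leq t\}$ lies in the product $Z$ of a disc
of radius $\min(Ct,t^2/|a|)$ and a ball of radius $Ct$ in $\bC^{m-1}$.
The nearest point projection onto $F\cap Z$ does not increase distances,
and it maps $\partial Z$ onto $\partial(F\cap Z)$. Therefore
\[
  \operatorname{area}(\Sigma\cap\{\tau\leq t\})
  \leq\operatorname{area}(\partial Z)\leq Ct^{2m}/|a| .
\]
Now sum over the shells $2^jt\leq\tau\leq2^{j+1}t$, and recall that
$|r_z|\geq\frac12$.
\end{proof}

Our domain and our norm are
\[
  M_\rho=M\cap\{|z_n|<\rho\},\qquad
  \|\varphi\|=\sup_{M_\rho}\,\delta^{1/2}|\varphi|,\qquad
  \delta(z)=1-|z_n|^2/\rho^2 .
\]
Here $|\varphi|$ is the sum of the absolute values (for matrices, the
operator norms) of the coefficients. Since $h\geq\frac12|z'|^2$, both
$|z|$ and $|r_{z'}|$ are $O(\sqrt\rho)$ on $M_\rho$. So for small $\rho$
this domain is relatively compact in the coordinate patch, and
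\begin{equation}\label{small}
  \tau\leq C\sqrt\rho\quad\text{on }M_\rho\times M_\rho .
\end{equation}
The function $\delta=1-(x_n^2+h^2)/\rho^2$ is concave in $x$, and
$\delta(0)=1$. Hence $d\delta\neq0$ on $\partial M_\rho$, and
$\delta^{-1/2}$ is integrable on $M_\rho$.

We take $\dbm$ in the sense of distributions. If $\varphi$ and
$\dbm\varphi$ are continuous, Friedrichs' lemma says that the
mollifications $\varphi_\epsilon$ satisfy $\varphi_\epsilon\to\varphi$
and $\dbm\varphi_\epsilon\to\dbm\varphi$ locally uniformly. In
particular, the product rule holds for such forms.

\section{A weighted homotopy formula}

With $\db=\db_\zeta+\db_z$ on $\bC^n\times\bC^n$, let
\[
  u=\frac{r_\zeta\cdot d\zeta}{\Phi},\qquad
  v=\frac{r_z\cdot d\zeta}{\Psi},\qquad
  S_m=\sum_{a+b=m}(\db u)^a\wedge(\db v)^b ,
\]
\[
  \Omega=u\wedge v\wedge S_{n-2},\qquad
  \Omega'=u\wedge v\wedge S_{n-3}.
\]
Because $u\wedge u=v\wedge v=0$, derivatives of the denominators drop out:
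\begin{equation}\label{expl}
  u\wedge v\wedge S_m=(r_\zeta-r_z)\cdot d\zeta\wedge r_z\cdot d\zeta\wedge
  \sum_{a+b=m}\frac{(\db(r_\zeta\cdot d\zeta))^a\wedge
  (\db(r_z\cdot d\zeta))^b}{\Phi^{a+1}\Psi^{b+1}} .
\end{equation}
Thus on $M\times M$ the coefficients of $\Omega$, those of $\Omega'$,
and the first derivatives of the latter are all $O(\tau^{1-2n})$. They
are integrable by \eqref{vol}.

Henkin's formula \cite{He} states that, for a constant $c_n\neq0$,
\begin{equation}\label{henkin}
  \int_M\varphi\wedge\psi=c_n\int_{M\times M}\Omega\wedge d\Theta,
  \qquad \Theta=\varphi(\zeta)\wedge\psi(z),
\end{equation}
whenever $\varphi$ is a $(0,1)$-form and $\psi$ an $(n,n-2)$-form, both
$C^1$ with compact support near $0$. This is the weak form of the usual
homotopy formula when there are no boundary integrals; see \cite{W1},
\cite{CS}, or the summary in \cite[\S3]{GW2}.

We modify the kernel by means of a weight $\chi$ and the Bergman form
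$\beta$ of the disc:
\[
  K=\chi\,\Omega+\beta\wedge\Omega',\qquad
  \chi=\frac{\rho^2-|\zeta_n|^2}{\rho^2-\bar\zeta_nz_n},\qquad
  \beta=\frac{\rho^2\,d\bar\zeta_n\wedge d\zeta_n}
             {(\rho^2-\bar\zeta_nz_n)^2}.
\]
For a $(0,q)$-form $\varphi$, $q=1,2$, we define the $(0,q-1)$-form
\[
  P\varphi(z)=c_n\int_{\zeta\in M_\rho}K\wedge\varphi(\zeta),
  \qquad z\in M_\rho,
\]
where the differentials of $z$ are written on the right before
integrating. Since $K$ contains $d\zeta_1\wedge\dots\wedge d\zeta_n$,
the representative of $\varphi$ does not matter.

\begin{lemma}\label{bound}
If $\varphi$ is continuous and $\|\varphi\|<\infty$, then $P\varphi$ is
continuous and $\|P\varphi\|\leq C\sqrt\rho\,\|\varphi\|$, with $C$
independent of $\rho$.
\end{lemma}

\begin{proof}
Continuity follows from \eqref{vol}, since $\varphi$ is integrable and
$K$ is continuous on $\overline{M}_\rho\times M_\rho$ off the diagonal.
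Suppose $\|\varphi\|=1$, and put $a=\zeta_n/\rho$, $b=z_n/\rho$. The
inequality $|1-\bar ab|^2\geq(1-|a|^2)(1-|b|^2)$ says that
$|\chi|\,\delta(\zeta)^{-1/2}\leq\delta(z)^{-1/2}$. By \eqref{vol} and
\eqref{small}, the term $\chi\Omega$ contributes at most
$C\sqrt\rho\,\delta(z)^{-1/2}$ to $|P\varphi(z)|$.

In $\beta\wedge\Omega'$ the factor $d\zeta_n$ lets us replace
$r_z\cdot d\zeta$ by $r_{z'}\cdot d\zeta'$ in front of the sum in
\eqref{expl}. This replaces $\Omega'$ by a form of size
$C|r_{z'}|\tau^{3-2n}$. We integrate first over the slices
$\zeta_n=\rho a$, using \eqref{slice} and \eqref{small}, and then in $a$.
As $\beta=(1-\bar ab)^{-2}d\bar a\wedge da$, the result is at most
$C\sqrt\rho$ times the area integral
\begin{equation}\label{disc}
\begin{split}
  \int_{|a|<1}\frac{(1-|a|^2)^{-1/2}}{|1-\bar ab|^2}
  &=2\pi\int_0^1\frac{t\,dt}{\sqrt{1-t^2}\,(1-t^2|b|^2)}\\
  &\leq2\pi\int_0^\infty\frac{ds}{\max(s^2,\delta(z))}
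   =4\pi\,\delta(z)^{-1/2}.
\end{split}
\end{equation}
Here we used the Poisson integral, and then put $s=\sqrt{1-t^2}$.
\end{proof}

\begin{lemma}\label{homot}
Let $\varphi$ be a $(0,1)$-form on $M_\rho$ such that $\varphi$ and
$\dbm\varphi$ are continuous and of finite norm. Then
$\varphi=\dbm P\varphi+P\dbm\varphi$.
\end{lemma}

\begin{proof}
Let $\psi$ be a $C^1$ form of type $(n,n-2)$ with compact support in
$M_\rho$. We must show that
\begin{equation}\label{weak}
  \int\varphi\wedge\psi=\int P\dbm\varphi\wedge\psi-\int P\varphi\,d\psi .
\end{equation}
Suppose first that $\varphi$ is also $C^1$ with compact support. Then
\eqref{weak} is the identity \eqref{henkin} with $K$ in place of $\Omega$.

Let $\iota$ be contraction with
$\sum(\zeta_j-z_j)\partial/\partial\zeta_j$. It anticommutes with $\db$,
and $\iota u=\iota v=1$, so $\iota\Omega=(v-u)\wedge S_{n-2}$. Hence
\begin{equation}\label{kop}
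\begin{split}
  \db\Omega'&=(v\wedge\db u-u\wedge\db v)\wedge S_{n-3}\\
  &=\iota\Omega+u\wedge(\db u)^{n-2}-v\wedge(\db v)^{n-2}.
\end{split}
\end{equation}
As $u$ is holomorphic in $z$ and $v$ is holomorphic in $\zeta$, the last
two terms have degrees $0$ and $n-2$ in $d\bar z$. Since $n\geq4$,
neither has degree one. But $\Theta$ has degree $2n-2$ in $z$, so only
terms of degree one in $d\bar z$ contribute to an integral against
$\Theta$ over $M\times M$.

Applying $\iota$ to $d\zeta_n\wedge\Omega=0$ gives
$(\zeta_n-z_n)\Omega=d\zeta_n\wedge\iota\Omega$. Therefore
\[
  \db\chi\wedge\Omega
  =-\frac{\rho^2(\zeta_n-z_n)\,d\bar\zeta_n}{(\rho^2-\bar\zeta_nz_n)^2}
   \wedge\Omega=-\beta\wedge\iota\Omega .
\]
In the next integrals every $d\zeta_j$ and $dz_j$ is present, so $d$ acts
as $\db$. Using \eqref{kop} and $\db\beta=0$, we get
\begin{equation}\label{parts}
  \int d\chi\wedge\Omega\wedge\Theta
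  =-\int d(\beta\wedge\Omega')\wedge\Theta
  =\int\beta\wedge\Omega'\wedge d\Theta .
\end{equation}
The integration by parts is valid because $\Omega'$ and its first
derivatives are integrable, and almost every line parallel to a
coordinate axis misses the diagonal.

We may apply \eqref{henkin} to $\chi\Theta$, by expanding
$\chi=\delta(\zeta)\sum_j(\bar\zeta_nz_n/\rho^2)^j$. Since
$\chi(z,z)=1$, this and \eqref{parts} give
\[
  \int\varphi\wedge\psi=c_n\int\Omega\wedge d(\chi\Theta)
  =c_n\int K\wedge d\Theta ,
\]
as required. By mollification, \eqref{weak} now holds for all compactly
supported $\varphi$ satisfying the hypothesis.

In general, apply \eqref{weak} to $\lambda_\epsilon\varphi$, where
$\lambda_\epsilon=\lambda(\delta/\epsilon)$ and $\lambda$ is smooth,
equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Since
$\lambda_\epsilon$ depends on $\zeta_n$ alone,
$\beta\wedge d\lambda_\epsilon=0$. For $z$ in the support of $\psi$ we
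have $\chi=O(\delta(\zeta))$. Hence
$K\wedge d\lambda_\epsilon=\chi\Omega\wedge d\lambda_\epsilon$ stays
bounded as $\epsilon\to0$, and it is supported where
$\delta(\zeta)\leq2\epsilon$. As $\varphi$ is integrable, the term
containing $d\lambda_\epsilon$ tends to zero. The other terms converge to
those of \eqref{weak} by dominated convergence.
\end{proof}

\section{A linear convergence argument}

In this section $\omega$ need only be continuous and satisfy \eqref{int}.
Constants may depend on $\sup|\omega|$, but not on $\rho$. Let $Y$ be the
Banach space of matrices $A$ on $M_\rho$ for which $A$ and $\dbm A$ are
continuous and
\[
  \|A\|_Y=\|A\|+\sqrt\rho\,\|\dbm A\|<\infty .
\]
For $A\in Y$ put $LA=P(A\omega)$ and $E=\dbm A+A\omega$. By \eqref{int}
we have $\dbm(A\omega)=E\wedge\omega$, so Lemma \ref{homot} gives
\begin{equation}\label{dL}
  \dbm LA=A\omega-P(E\wedge\omega).
\end{equation}
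From this and Lemma \ref{bound},
\[
  \|P(E\wedge\omega)\|\leq C\sqrt\rho\,\|E\|,\qquad
  \|LA\|_Y\leq C\sqrt\rho\,\|A\|_Y .
\]
We fix $\rho$, once and for all, so that $C\sqrt\rho\leq1/3$. Then
\[
  A=\sum_{j=0}^\infty(-L)^jI
\]
converges in $Y$ and solves \eqref{lin}. Applying $\dbm$ to \eqref{lin}
and using \eqref{dL}, we find $E=P(E\wedge\omega)$. Thus
$\|E\|\leq\frac13\|E\|<\infty$, and $E=0$. Finally
$|A(0)-I|\leq\|A-I\|\leq\frac12$, so $A$ is invertible near $0$. It is
therefore a continuous solution of \eqref{eq}.

\section{Higher derivatives and H\"older continuity}

It remains to see that $P$ gains derivatives in the interior. We write
$C^{j+\alpha}$ for $C^{j,\alpha}$, and regularity on $M_\rho$ is meant
locally. From now on constants may depend on $\rho$ and $k$.

\begin{lemma}\label{reg}
Let $M$ be of class $C^{k+3}$, $k<\infty$, and let $s\in[0,k]$ be a
multiple of $1/4$. If $\varphi$ is a $(0,1)$-form of class $C^s$ with
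$\|\varphi\|<\infty$, then $P\varphi\in C^{s+1/4}$. If $s$ is an integer,
then $P\varphi\in C^{s+1/2}$.
\end{lemma}

\begin{proof}
Off the support of $\varphi$, the function $P\varphi$ is $C^{k+1}$, by
differentiation under the integral. So we may assume that $\varphi$ has
compact support in a coordinate ball $B\Subset M_\rho$, and work on $B$.

Let $O^p_m$ be the set of sums
$\sum_{|\gamma|=p}c_\gamma(\xi,x)(\xi-x)^\gamma$ with
$c_\gamma\in C^m(\overline B\times\overline B)$. Taylor's formula gives
\begin{equation}\label{taylor}
  \Psi\in O^1_{k+2},\qquad r_{\zeta_j}-r_{z_j}\in O^1_{k+1},\qquad
  \Phi-\Psi\in O^2_{k+1}.
\end{equation}
By a \emph{kernel of class $m$} we mean a finite sum of terms
\[
  N\,\Phi^{-a}\Psi^{-b},\qquad a,b\geq0,\quad a+b\geq n,\quad
  N\in O_m^{2(a+b-n)+1}.
\]
By \eqref{expl}, $P\varphi$ is a sum of integrals
$Sf(x)=\int\kappa(\xi,x)f(\xi)\,d\xi$, where $f$ is a coefficient of
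$\varphi$ and $\kappa$ has class $k+1$. (In $\Omega'$, multiply numerator
and denominator by $\Psi$.) We claim that, for $f$ with compact support
in $B$,
\begin{equation}\label{half}
  \|Sf\|_{C^{j+1/2}(B)}\leq C\|f\|_{C^j}\qquad
  \text{if $\kappa$ has class $j+1$,}\quad 0\leq j\leq k .
\end{equation}

Let $j=0$. By \eqref{tau} we have $|\kappa|\leq C\tau^{1-2n}$ and
$|\nabla_x\kappa|\leq C\tau^{-1-2n}$. The first bound and \eqref{vol}
control $\sup|Sf|$. Suppose $|x-\tilde x|=t^2$. As the second variable
moves along the segment from $x$ to $\tilde x$, the function
$\tau^2=|\Psi|$ changes by at most $C_0t^2$. On the set where
$\tau^2(\xi,x)\leq2C_0t^2$, the integrals of $|\kappa(\xi,x)|$ and
$|\kappa(\xi,\tilde x)|$ are therefore $O(t)$, by \eqref{vol}. On the
complement,
$|\kappa(\xi,x)-\kappa(\xi,\tilde x)|\leq Ct^2\tau(\xi,x)^{-1-2n}$, and
the integral is again $O(t)$. This proves \eqref{half} for $j=0$.

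Now let $j\geq1$. Put $T=\partial/\partial\xi_n$, and note that
$T\Psi=r_{z_n}(1+ih_{\xi_n})\neq0$. For $1\leq\mu\leq2n-1$ consider the
complex vector field
\[
  V=\partial_{x_\mu}+\partial_{\xi_\mu}-\sigma T,\qquad
  \sigma=(\partial_{x_\mu}\Psi+\partial_{\xi_\mu}\Psi)/T\Psi .
\]
Since $\partial_{x_\mu}+\partial_{\xi_\mu}$ annihilates $\xi-x$,
\eqref{taylor} shows that $\sigma\in O^1_{k+1}$, and that $V$ maps
$O^p_m$ into $O^p_{m-1}$ for $1\leq m\leq k+1$. Moreover $V\Psi=0$, and
$V\Phi=V(\Phi-\Psi)\in O^2_k$. Hence $V\kappa$ has class $j$.
Integration by parts gives
\begin{equation}\label{diff}
  \partial_{x_\mu}Sf=\int\bigl\{(V\kappa-\kappa\,T\sigma)f
   +\kappa\,\partial_{\xi_\mu}f-\sigma\kappa\,Tf\bigr\}\,d\xi .
\end{equation}
To justify this, first replace the denominators $\Phi,\Psi$ by
$\Phi+\epsilon,\Psi-\epsilon$. By \eqref{tau} this removes the
singularity and preserves the bound $C\tau^{1-2n}$ for each kernel. By
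\eqref{vol}, the integral for $Sf$ and the right side of \eqref{diff}
then converge uniformly as $\epsilon\downarrow0$. The three kernels in
\eqref{diff} have class $j$, so \eqref{half} follows by induction.

Finally let $j<s<j+1\leq k$ and $f\in C^s$. Differences of successive
mollifications give $f=\sum_{\nu\geq0}f_\nu$, with supports in $B$ and
$\|f_\nu\|_{C^m}\leq C2^{\nu(m-s)}$ for $m=j,j+1$. By \eqref{half},
$\|Sf_\nu\|_{C^{m+1/2}}$ obeys the same bound. We use the convexity
inequality for H\"older norms on a ball \cite[Appendix A]{Ho},
\[
  \|g\|_{C^{\theta a+(1-\theta)b}}\leq
  C\|g\|_{C^a}^\theta\|g\|_{C^b}^{1-\theta},\qquad 0\leq\theta\leq1 .
\]
Since $j+\frac12\leq s+\frac14\leq j+\frac32$, it yields
$\|Sf_\nu\|_{C^{s+1/4}}\leq C2^{-\nu/4}$. Hence $Sf\in C^{s+1/4}$.
\end{proof}

We can now finish the proof of Theorem \ref{main}. Let $A$ be the
solution of section 3, and let $\omega\in C^k$. If $A\in C^s$, with $s$ as
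in the lemma, then $A\omega\in C^s$, and \eqref{lin} gives
$A\in C^{s+1/4}$. Starting from $s=0$ we reach $A\in C^k$, and one more
application gives $A\in C^{k+1/2}$. Neither $\rho$ nor $A$ depends on
$k$, so $A$ is $C^\infty$ when $M$ and $\omega$ are. \qed

\section{Regularity on the Heisenberg group}

Let $h=|z'|^2$. By a left translation we may take the given point to be
$0$. Write $\Gamma_{k+\alpha}$ for $C^{k,\alpha}_{FS}$. As in \cite{GW1},
we rely on the convolution estimates of Folland and Stein
\cite[\S10]{FS}: if $\kappa$ is smooth off the origin and homogeneous of
degree $1-2n$ under $(z',z_n)\mapsto(tz',t^2z_n)$, then
\[
  f\mapsto\int f(\zeta)\,\kappa(\zeta^{-1}z)\,d\xi
\]
maps the functions in $\Gamma_s$ supported in a fixed compact set
continuously into $\Gamma_{s+1,\mathrm{loc}}$, for each non-integral $s>0$.

For $g=\zeta^{-1}z=(z'-\zeta',\,z_n-\bar\zeta_n-2i\bar\zeta'\cdot z')$ we
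have
\[
  \Phi=-\tfrac i2g_n,\qquad \Psi=-\overline\Phi,\qquad
  r_\zeta-r_z=(-\bar g',0).
\]
By \eqref{expl}, the kernel of $P$ is thus a sum of terms
$c(\xi,x)\,\bar g_j\,g_n^{-a}\bar g_n^{-b}$, with $j<n$, $a+b=n$, and $c$
smooth on $M_\rho\times M_\rho$. The factor following $c$ is homogeneous
of degree $1-2n$. We localize as in Lemma \ref{reg}, cut off $c$, and
expand it in a Fourier series in $(\xi,x)$. The coefficients decrease
rapidly, while multiplication by an exponential has norm at most
polynomial in its frequency on each local $\Gamma_s$. It follows that $P$
takes forms of finite norm which are locally in $\Gamma_s$ to functions
which are locally in $\Gamma_{s+1}$.

The solution $A$ of section 3 lies in $C^{1/2}\subset\Gamma_{1/2}$, by
Lemma \ref{reg}. If $\omega\in\Gamma_{k+\alpha}$ and
$s=\min(\alpha,\frac12)$, then \eqref{lin} gives
$A\in\Gamma_{s+1}\subset\Gamma_\alpha$. After $k+1$ further applications
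of \eqref{lin} we have $A\in\Gamma_{k+1+\alpha}$. This proves Theorem
\ref{heis}. \qed

\end{document}
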